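\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{dfn}{Definition}
\newenvironment{proof}[1][Proof]
 {\par\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\g{\gamma}
\newcommand\La{\Lambda}
\newcommand\vp{\varphi}
\newcommand\hht{h_{\mathrm{top}}}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\case[1]{\par\vspace{4pt}\noindent\underline{\bf #1}$^\circ$)\ }

\begin{document}
\title{Integrable sub-Riemannian geodesic flows\\
on torus bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kruglikov's theorem on integrable sub-Riemannian
geodesic flows on suspensions of automorphisms of the two-torus.
\end{abstract}

\section*{Introduction}

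A {\em contact sub-Riemannian structure\/} on a 3-manifold $M$ consists of a
plane field $\Pi$ and a Euclidean metric $g$ on it, such that
$\xi_1,\xi_2,[\xi_1,\xi_2]$ are independent for any local orthonormal frame
$\xi_1,\xi_2$ of $\Pi$. Regard vector fields as functions on $T^*M$. The
{\em geodesic flow\/} $\vp^s$ is then the Hamiltonian flow of
$H=\frac12(\xi_1^2+\xi_2^2)$. Its restrictions to positive energy levels
differ only by rescaling, so we study it on the non-compact manifold
$Q=\{H=1/2\}$.

The flow is {\em Liouville integrable\/} if it has integrals $I_1=H,I_2,I_3$
that are in involution, are independent almost everywhere and have tori as
components of their regular common levels.

For $A\in\op{SL}_2(\Z)$ let $\La$ be the group of the transformations
$$
\g_{m,n}(x,t)=(A^nx+m,\ t+n),\qquad m\in\Z^2,\ n\in\Z,
$$
of $\R^3=\R^2(x)\times\R(t)$. The quotient $M_A=\R^3/\La$ is the suspension
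of the automorphism $A$ of $T^2$. The following is Theorem~1 of \cite{K}.

\begin{theorem}\label{main}
Let $A\in\op{SL}_2(\Z)$ have eigenvalues $\lambda_1,\lambda_2$. Then $M_A$
carries a contact sub-Riemannian structure whose geodesic flow has these
properties.
\begin{itemize}
\item[\rm(a)] It is Liouville integrable with $C^\infty$ integrals.
\item[\rm(b)] If the eigenvalues are real and $A\ne\pm E$, it has no
geometrically simple set of integrals.
\item[\rm(c)] Its topological entropy equals
$\max\{\ln|\lambda_1|,\ln|\lambda_2|\}$. Thus the entropy is positive for
hyperbolic $A$ and zero for all other $A$.
\end{itemize}
\end{theorem}

The notions in (b) and (c) are recalled in \S\ref{S1}. The Riemannian
prototypes of these flows are due to Butler \cite{B} and to Bolsinov and
Taimanov \cite{BT1,BT2}.

The proof in \cite{K} builds a separate structure for each of the three types
of $A$. Part (b) is obtained there by extending to non-compact $Q$ Taimanov's
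theorem \cite{T} that geometric simplicity makes $\pi_1(M)$ almost
commutative. This needs a compactification of $Q$, the sub-Riemannian
Hopf--Rinow theorem and Taimanov's argument itself. Part (c) rests on the
singularities of the momentum map and on the description of the singular
trajectories in \cite{BT2}.

We need none of these tools. One formula defines the structure for all $A$.
Part (b) follows from the pigeonhole principle, applied to a sequence of closed
geodesics near a single point of $Q$. Part (c) follows, for all $A$ at once,
from the eigenvalues of one triangular matrix.

Several ingredients are known. For hyperbolic $A$ our Hamiltonian is the one in
\cite{K}. The flat integral $I_3$ and the invariant torus giving the lower
bound for the entropy come from \cite{B,BT1,BT2} and are also used in \cite{K}.
The reduction of left-invariant contact structures to a pendulum is classical,
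see \cite{MaS}. Butler and Paternain \cite{BP} computed Lyapunov exponents on
Sol-manifolds from the mean velocity along the base circle; see also \cite{MS}.
Our upper bound for the entropy follows their idea. Lemma~\ref{obs} is a local
variant of Taimanov's idea of trapping homotopy classes in the components of
the regular set. The closed geodesics that we use in the unipotent case are
the Heisenberg lines studied in \cite{GS}.

\section{Geometric simplicity and entropy}\label{S1}

\subsection{\sl Geometrically simple flows.}

\begin{dfn}[\cite{T,K}]\rm
The flow is {\em geometrically simple\/} if there is a closed, nowhere dense,
invariant set $\Gamma\subset Q$ such that:
\begin{enumerate}
\item $Q\setminus\Gamma$ has finitely many components;
\item each component is diffeomorphic to $T^3\times D^2$ and foliated by
Liouville tori;
\item every point of the fiberwise one-point compactification of $Q$ has
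arbitrarily small neighborhoods $W$ for which $W\setminus\Gamma$ has finitely
many path components.
\end{enumerate}
\end{dfn}

A {\em geometrically simple set of integrals\/} is required in \cite{K} to
yield such a $\Gamma$, by refining the stratification of $Q$ by the
singularities of the integrals. So for (b) it suffices to show that no such
$\Gamma$ exists.

\subsection{\sl An obstruction from closed orbits.}

Let $\tilde Q\to Q$ be a connected regular covering with deck group $\La$, and
lift the flow to $\tilde Q$.

\begin{lem}\label{obs}
Suppose that there are points $z_j\to z_0$ in $\tilde Q$ and elements
$\g_j\in\La$, $j\ge1$, such that $\g_jz_j$ lies on the orbit of $z_j$, and
$\g_i^k$ does not commute with $\g_j^k$ whenever $i\ne j$ and $k\ge1$. Then the
flow is not geometrically simple.
\end{lem}

\begin{proof}
Assume that $\Gamma$ exists. Call the components of the preimage of
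$Q\setminus\Gamma$ in $\tilde Q$ {\em chambers\/}. The flow preserves each
chamber, and hence its closure. The group $\La$ permutes the chambers. The
stabilizer of a chamber is the deck group of a regular covering of a component
of $Q\setminus\Gamma$. By condition~2 it is a quotient of $\Z^3$, so it is
commutative.

By condition~3 some open neighborhood $V$ of $z_0$ meets only finitely many
chambers, say $r$. Let $S(z)$ be the set of chambers whose closure contains
$z$. For $z\in V$ it is a subset of these $r$ chambers, and it is non-empty
because $\Gamma$ is nowhere dense. Since $S$ is constant along orbits,
$$
S(z_j)=S(\g_jz_j)=\g_jS(z_j).
$$
So if $z_j\in V$, then $\g_j^{r!}$ fixes every chamber in $S(z_j)$. Infinitely
many $z_j$ lie in $V$, hence two of the sets $S(z_i)$, $S(z_j)$ with $i\ne j$
share a chamber. Its stabilizer contains both $\g_i^{r!}$ and $\g_j^{r!}$, and
so they commute. This is a contradiction.
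\end{proof}

\subsection{\sl Facts about entropy.}\label{facts}

If $Q$ is exhausted by compact invariant sets $K_c$, the entropy of the flow is
defined, as in \cite{K}, by $\lim_{c\to\infty}\hht(\vp^1|_{K_c})$. We use four
standard results.

\begin{itemize}
\item[(E1)] For a homeomorphism $f$ of a compact metric space,
$\hht(f)=\sup h_\mu(f)$, where $\mu$ runs over the ergodic invariant
probability measures \cite{KH}.
\item[(E2)] For a $C^1$ diffeomorphism $f$ of a compact manifold and an ergodic
$\mu$, the entropy $h_\mu(f)$ is at most the sum of the positive Lyapunov
exponents, counted with multiplicity \cite{R}.
\item[(E3)] Lifting a flow on a compact metric space to a finite covering does
not change its topological entropy \cite{Bo}.
\item[(E4)] The topological entropy of a toral automorphism is
$\sum_{|\lambda|>1}\ln|\lambda|$, the sum being over its eigenvalues \cite{Bo}.
\end{itemize}

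\section{Sub-Riemannian flows on the suspensions $M_A$}\label{S2}

\subsection{\sl The structure.}

There is a real traceless matrix $B\ne0$ with $e^B=\pm A$ which, in a suitable
basis of $\R^2$, has one of the forms
$$
1^\circ)\ \begin{pmatrix}\beta&0\\0&-\beta\end{pmatrix},\ \beta>0;\qquad
2^\circ)\ \begin{pmatrix}0&1\\0&0\end{pmatrix};\qquad
3^\circ)\ \frac\pi d\begin{pmatrix}0&1\\-1&0\end{pmatrix},\ d\in\{1,2,3\}.
$$
Indeed, $1^\circ$ covers $|\op{tr}A|>2$, and $2^\circ$ covers $|\op{tr}A|=2$
with $A\ne\pm E$. The values $d=1,2,3$ in $3^\circ$ cover $A=\pm E$,
$\op{tr}A=0$ and $|\op{tr}A|=1$ respectively. Part (b) concerns the cases
$1^\circ$ and $2^\circ$.

Put $\beta=0$ in the cases $2^\circ$ and $3^\circ$. Then the eigenvalues of
$e^{\tau B}$ always have moduli $e^{\pm\beta\tau}$, and
$\beta=\max_i\ln|\lambda_i|$. Also $B^2=\kappa E$ with $\kappa=-\det B$.

As $B$ is not scalar, we can fix $v\in\Z^2$ with $v$ and $Bv$ independent.
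Define vector fields on $\R^3$ by
$$
\xi_1=(e^{tB}v)\cdot\partial_x,\qquad \xi_2=\partial_t,\qquad
\xi_3=[\xi_2,\xi_1]=(e^{tB}Bv)\cdot\partial_x .
$$
They are independent everywhere. Since $A^ne^{tB}=(\pm1)^ne^{(t+n)B}$, the map
$\g_{m,n}$ preserves $\xi_2$ and multiplies $\xi_1$ and $\xi_3$ by the same
sign $(\pm1)^n$. Declaring $\xi_1,\xi_2$ orthonormal therefore gives a contact
sub-Riemannian structure on $M_A$.

Let $p$ (a row vector) and $p_t$ be the momenta conjugate to $x$ and $t$. The
fields $\xi_i$ give the functions
$$
h_1=p\,e^{tB}v,\qquad h_2=p_t,\qquad h_3=p\,e^{tB}Bv ,
$$
and $h=(h_1,h_2,h_3)$ are linear coordinates on the fibers of $T^*\R^3$. We
have $2H=h_1^2+h_2^2$, $\partial_th_1=h_3$ and $\partial_th_3=\kappa h_1$. So
Hamilton's equations give $\dot p=0$ and
\begin{gather}
\dot x=h_1e^{tB}v,\qquad \dot t=h_2,\label{hor}\\
\dot h_1=h_2h_3,\qquad \dot h_2=-h_1h_3,\qquad \dot h_3=\kappa h_1h_2.
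\label{ver}
\end{gather}

\subsection{\sl Smooth integrals.}

Here we prove (a). Functions of $p$ alone commute with each other and with $H$.
The map $\g_{m,n}$ sends $p$ to $pA^{-n}$, so we need two functions of $p$
invariant under $A$. The first is
$$
I_2=h_3^2-\kappa h_1^2 .
$$
It is $\La$-invariant and $\partial_tI_2=0$. Hence it is a quadratic form
$q(p)=(pBv)^2-\kappa(pv)^2$, and $q(pe^{sB})=q(p)$ for all $s$. In the basis
that puts $B$ in normal form, $q$ is a non-zero multiple of the form in the
table below. The table also defines a function $\sigma$ with values in $\R/\Z$
on the set $\{q\ne0\}$.
$$
\begin{array}{c|ccc}
 &1^\circ&2^\circ&3^\circ\\ \hline
q& p_1p_2& p_1^2& p_1^2+p_2^2\\[2pt]
\sigma&\ \beta^{-1}\ln|p_1|\ &\ p_2/p_1\ &\ (d/\pi)\arg(p_1+ip_2)
\end{array}
$$
In each case $\sigma(pe^{sB})=\sigma(p)+s$ and $\sigma(-p)=\sigma(p)$ modulo
$\Z$. So $\sigma$ is invariant under $A$, and so is
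$$
I_3=e^{-1/q^2}\sin2\pi\sigma\quad\text{for }q\ne0,\qquad
I_3=0\quad\text{for }q=0 .
$$
Every partial derivative of $\sigma$ of positive order is a polynomial divided
by a power of $q$. The factor $e^{-1/q^2}$ absorbs all such powers, so $I_3$ is
of class $C^\infty$.

On $\{q\ne0\}$ we have $dq\ne0$, while $dq=0$ and $d\sigma=1$ on the vector
$pB$. Thus $dq\wedge d\sigma\ne0$ there. Only $H$ depends on $p_t$, so
$H,I_2,I_3$ are independent on the set $\{p_t\,q\cos2\pi\sigma\ne0\}$, which
has full measure.

Finally, bounds on $H$ and $|I_2|$ give bounds on $h_1,h_2,h_3$. Hence the
common levels of the integrals in $T^*M_A$ are compact, and the components of
the regular ones are tori by Liouville's theorem. This proves (a). It also
shows that the invariant sets $K_c=Q\cap\{|I_2|\le c\}$, which exhaust $Q$, are
compact.

\subsection{\sl Absence of geometrically simple integrals.}

To prove (b) we apply Lemma~\ref{obs} to the connected covering
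$\tilde Q=\{H=1/2\}\subset T^*\R^3$. Write its points as $(x,t;h)$ and put
$z_0=(0,0;(0,1,0))$.

\case1 Take distinct points $x_j\in\Q^2$ tending to $0$, and let
$z_j=(x_j,0;(0,1,0))$. The orbit of $z_j$ is $s\mapsto(x_j,s;(0,1,0))$.
Rational points of $T^2$ are periodic under $A$, so $A^nx_j+m=x_j$ for some
$n\ge1$ and $m\in\Z^2$ depending on $j$. Then $\g_j=\g_{m,n}$ satisfies
$\g_jz_j=\vp^n(z_j)$.

Since $1$ is not an eigenvalue of $A^{nk}$, the affine map of the $x$-plane
induced by $\g_j^k$ has $x_j$ as its only fixed point. If two commuting maps
have one fixed point each, these points coincide. So $\g_i^k$ and $\g_j^k$ do
not commute for $i\ne j$.

\case2 Here $B=\pm A-E$ is an integer matrix, $B^2=0$ and $\kappa=0$. Let
$$
z_j=(0,0;(\sin\theta_j,\cos\theta_j,0)),\qquad \theta_j=\arctan(1/j).
$$
By (\ref{ver}), $h$ is constant on the orbit of $z_j$. By (\ref{hor}),
$dx/dt=(v+tBv)/j$ on it. So at $t=2j$ the orbit reaches the integer point
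$x=m_j=2v+2jBv$. As $2j$ is even, $\g_j=\g_{m_j,2j}$ preserves $h$, and
$\g_jz_j$ lies on the orbit of $z_j$.

For even $n,n'$ we have $\g_{m,n}\g_{m',n'}=\g_{m+m'+nBm',\,n+n'}$. Thus the
pair $(Bm,n)$ is additive under composition, and two such elements commute only
if $nBm'=n'Bm$. For $\g_j^k$ this pair is $(2kBv,\,2jk)$. Since $Bv\ne0$, the
elements $\g_i^k$ and $\g_j^k$ commute only if $i=j$.

\medskip
In both cases $z_j\to z_0$, so Lemma~\ref{obs} gives (b).

\subsection{\sl The value of the entropy.}

To prove (c) we show that $\hht(\vp^1|_{K_c})=\beta$ for all $c\ge0$.

The torus $\{t=0,\ h=(0,1,0)\}$ lies in $K_0$. The map $\vp^1$ sends its point
$(x,0)$ to $(x,1)\sim(A^{-1}x,0)$. By (E4) the entropy is at least $\beta$.

For the opposite inequality we may pass, by (E3), to the double covering
$M'=\R^3/\{\g_{m,n}:n\text{ even}\}$ of $M_A$. The functions $h_i$ are
single-valued there, so the energy level is $M'\times C$, where $C$ is the
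cylinder $h_1^2+h_2^2=1$ in $\R^3(h)$. By (E1) it suffices to show that
$h_\mu(\vp^1)\le\beta$ for every compactly supported probability measure $\mu$
on $M'\times C$ that is invariant and ergodic under $\vp^1$.

\begin{lem}\label{pend}
The measure $\mu$ is supported on $N=M'\times O$, where $O\subset C$ is a
periodic orbit or an equilibrium of {\rm(\ref{ver})}.
\end{lem}

\begin{proof}
With $h_1=\sin\theta$ and $h_2=\cos\theta$, the system (\ref{ver}) becomes the
pendulum $\dot\theta=h_3$, $\dot h_3=\kappa\sin\theta\cos\theta$, whose
Hamiltonian is $I_2/2$. An orbit other than an equilibrium is a component of
the regular part of a level curve of $I_2$. It is therefore an embedded circle
or an embedded line, and in the latter case it has no recurrent points.

The projection of $\mu$ to $C$ is ergodic under the time-one map. So some point
of its support is recurrent and has an orbit dense in this support. The flow
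orbit of that point is the required $O$.
\end{proof}

Let $\ell>0$ be a period of $O$ (any positive number if $O$ is a point). Let
$\tau$ be the integral of $h_2$ over one period. Since $|h_2|\le1$, we have
$|\tau|\le\ell$. Integrating (\ref{hor}) we get
$$
\vp^\ell(x,t;h)=\bigl(x+e^{tB}X(h),\ t+\tau;\ h\bigr),\qquad h\in O,
$$
where $X\colon O\to\R^2$ is the smooth map giving the displacement in $x$ of
the orbit that starts at $(0,0;h)$.

Write a tangent vector to $N$ as $(\delta x,\delta t,\delta h)$ with
$\delta x=e^{tB}u$. Since $A^n=e^{nB}$ for even $n$, the components
$(u,\delta t,\delta h)$ are defined globally on $N$. In these components
$d\vp^\ell$ is the linear map
$$
P_h(u,\delta t,\delta h)=
\Bigl(e^{-\tau B}\bigl(u+BX(h)\,\delta t+dX(\delta h)\bigr),\
\delta t,\ \delta h\Bigr).
$$
It depends only on $h$, which $\vp^\ell$ fixes, so $d\vp^{k\ell}=P_h^k$. It is
block triangular, with diagonal blocks $e^{-\tau B}$ and the identity. Hence at
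every point of the compact manifold $N$ the Lyapunov exponents of $\vp^1|_N$
are $\beta\tau/\ell$, $-\beta\tau/\ell$ and zeros. By (E2),
$$
h_\mu(\vp^1)\le\beta|\tau|/\ell\le\beta .
$$
This proves (c) and completes the proof of Theorem~\ref{main}.
\hfill$\square$

\section{Concluding remark: the scope of the obstruction}

Lemma~\ref{obs} uses only part of the definition of geometric simplicity. It
needs the components of $Q\setminus\Gamma$ to have commutative fundamental
groups, and it needs condition~3 at one point of $Q$. So (b) remains true if
infinitely many components are allowed and nothing is required at infinity.

On the other hand, the lemma requires closed geodesics, and we have exhibited
them only for the flows constructed above. That is all Theorem~\ref{main}
needs. The separate theorem of \cite{K} on the fundamental group of an
arbitrary geometrically simple sub-Riemannian manifold is neither used nor
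reproved here.

\end{document}
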